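# Exact velocity dependent Lyapunov exponent of the driven dissipative Duffing chain: a minimax approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Kundu and Kulkarni studied the classical out-of-time-ordered correlator (OTOC) of a driven dissipative Duffing chain numerically, and solved its harmonic limit. We treat their protocol, an infinitesimal local perturbation of a spatially uniform state, at full nonlinearity. We prove that the velocity dependent Lyapunov exponent (VDLE) equals a minimax, over contours in the complex plane, of a quantity determined by a single oscillator. One formula covers periodic, chaotic and transiently chaotic backgrounds, and no saddle point is assumed to exist. It determines the light cone and the outer edge of the transient heat maps. It shows that the butterfly speed is of order $\sqrt\kappa$ at large coupling $\kappa$. It also shows that the VDLE can be non-concave, and that the usual Legendre transform can overestimate the butterfly speed by an arbitrarily large factor.

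## I. Introduction

In an extended system, a localized perturbation both grows and travels. Its growth rate along a ray of velocity $v$ is the convective, or velocity dependent, Lyapunov exponent [1]. This exponent has become a standard description of classical OTOCs [2,3].

Chatterjee, Kundu and Kulkarni [4] applied it to a driven dissipative Duffing chain. Their simulations separated *sustained chaos*, a *non-chaotic regime* and *transient chaos*. They fitted polynomials to the VDLE and a power $\kappa^{0.71}$ to the butterfly speed. Their exact results concern the harmonic chain, and they left an analytical description of the nonlinear chain open.

Two analytical approaches to such problems are available.

The first is chronotopic analysis, which obtains the VDLE as a Legendre transform of the growth rate of exponential profiles [5,6]. It remains the recommended method of computation [7].

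The second is the saddle point, or pinching, method [8]. It has been extended to time-periodic flows [9], and applied to the OTOC of the linearized Kuramoto–Sivashinsky equation [10]. It needs an analytic dispersion relation, which a chaotic background does not supply. Even with constant coefficients, a pinched double root is guaranteed to give the true growth rate only generically [11]. Likewise, in coefficient asymptotics the height of a contour gives an upper bound [12], and the difficulty is to exclude cancellations.

Our starting point is that the initial state of Ref. [4] is spatially uniform. The tangent dynamics then separates into modes, as in master stability theory [13]. Each mode obeys a Schrödinger equation in the time variable, whose complex Lyapunov exponent is a classical object [14,15]. The new step is to prove that the best contour bound is attained, although this exponent need not be smooth on the real axis. Our findings are as follows (see also Table I).

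(i) The largest OTOC beyond position $vt$ has an exact exponential rate, given by a minimax formula. This holds for all parameters (Theorem 1).

(ii) The same formula gives the growth rate along the ray itself, except possibly at one value of the coupling (Theorem 2).

(iii) The formula determines the front in the sustained regime and the outer edge of the heat map in the transient regime.

(iv) At large coupling the butterfly speed lies between $c\sqrt\kappa$ and $\sqrt\kappa+C\kappa^{1/6}$. The fitted exponent $0.71$ therefore cannot persist (Corollary 3).

(v) In an explicit weakly driven chain, the butterfly speed tends to zero while its Legendre prediction stays of order one (Theorem 4).

## II. Model and tools (OTOC, complex exponent, minimax)

We use the scaled variables of Ref. [4], dropping bars and writing $t$ for time:

$$\ddot y_n=y_n-y_n^3-\gamma\dot y_n+\kappa(\Delta y)_n+f\cos\Omega t .\tag{1}$$

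Here $(\Delta y)_n=y_{n+1}+y_{n-1}-2y_n$ and $\gamma,\kappa,\Omega>0$. All oscillators start in the same state. Hence $y_n(t)=y(t)$, where

$$\ddot y=y-y^3-\gamma\dot y+f\cos\Omega t .\tag{2}$$

Solutions of Eq. (2) with bounded initial data are uniformly bounded for $t\ge0$. The OTOC of an infinitesimal perturbation is $D(n,t)=|u_n(t)|=D(-n,t)$, with

$$\ddot u_n+\gamma\dot u_n+(3y^2-1)u_n=\kappa(\Delta u)_n,\qquad u_n(0)=\delta_{n0},\quad \dot u_n(0)=0 .\tag{3}$$

We take $n\in\mathbb Z$. On a ring of $N$ sites the solution is $\sum_j u_{n+jN}$. By the bounds below, the extra terms are superexponentially small when $N/t\to\infty$.

Put $w_n=e^{\gamma t/2}u_n$. Then

$$\sum_n w_n(t)z^n=\phi(t,E(z)),\qquad E(z)=\kappa(2-z-z^{-1}),\tag{4}$$

where

$$-\ddot\phi+V(t)\phi=E\phi,\qquad V=1+\tfrac14\gamma^2-3y^2,\qquad \phi(0)=1,\quad\dot\phi(0)=\tfrac12\gamma .\tag{5}$$

The unit circle maps onto the band $I=[0,4\kappa]$. The Green function of this band, $g(E)=\big|\ln|z|\big|$, satisfies

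$$\cosh g(E)=\frac{|E|+|E-4\kappa|}{4\kappa}.\tag{6}$$

To include long transients, we allow the orbit to depend on the observation time. A *run* is a sequence of solutions $y_k$ of Eq. (2), with bounded initial data, together with times $t_k\to\infty$. It has *statistics* $\mu$ if the average over $[0,t_k]$ of each continuous function of $(y_k,\dot y_k,e^{i\Omega t})$ tends to its $\mu$-average. By compactness, every run has a subsequence with statistics.

A single orbit is *regular* if its time averages converge. Orbits attracted to a periodic orbit are regular. So is almost every orbit of any invariant measure of the period map, chaotic or not.

Square roots below have nonnegative real part, and $h(E)=\operatorname{Re}\sqrt{-E}$.

**Lemma 1.** *For a run with statistics $\mu$, the limit*

$$L(E)=\lim_{k\to\infty}t_k^{-1}\ln|\phi(t_k,E)|$$

*exists locally uniformly for nonreal $E$. It depends only on $\mu$, and does so affinely. It is harmonic, symmetric under conjugation, and nondecreasing in $|\operatorname{Im}E|$. Extended to real $E$ by vertical limits, it is upper semicontinuous. If $E_0\le0$ is a lower bound for the potentials $V$, then for every real $c$*

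$$\operatorname{Re}\sqrt{E_0-E}\ \le\ L(E)\ \le\ \operatorname{Re}\sqrt{c-E}+\frac{\sup|V-c|}{|E-c|^{1/2}} .\tag{7}$$

*In particular $L>0$ off the real axis, and $|L-h|\le C_0$ for some constant $C_0$.*

The proof is in Appendix A. Neither $L$ nor $C_0$ depends on $\kappa$.

A *contour* $\Gamma$ is a path in the closed upper half plane from a point of $(-\infty,0]$ to a point of $[4\kappa,\infty)$. For $v\ge0$ define

$$\boxed{\ \lambda(v)=M(v)-\frac\gamma2,\qquad M(v)=\inf_\Gamma\ \max_{E\in\Gamma}\ \big[L(E)-v\,g(E)\big].\ }\tag{8}$$

Every vertical half-line starting in $I$ meets every contour, so

$$M(v)\ge\inf_{\eta\ge0}\,(L-vg)(x+i\eta)\qquad(x\in I).\tag{9}$$

Combining this with the choice $\Gamma=I$ gives $M(0)=\max_I L$. The function $M$ is nonincreasing, and it is continuous by Lemma 2 of Appendix A.

## III. Exact results

**Theorem 1.** *For every run with statistics and every $v\ge0$,*

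$$\lim_{k\to\infty}\frac1{t_k}\ln\max_{n\ge vt_k}D(n,t_k)=\lambda(v).\tag{10}$$

**Theorem 2.** *For every regular orbit and every $v\ge0$,*

$$\limsup_{t\to\infty}\frac1t\ln D(\lfloor vt\rfloor,t)=\lambda(v),\tag{11}$$

*except possibly when $M(v)=0$ and $I$ is a connected component of $\{E\in\mathbb R:L(E)=0\}$.*

For a given orbit, the exception can concern at most one value of $\kappa$. An upper limit is used in Eq. (11) because $u_n$ can change sign. The proofs are in Appendices B and C.

### A. Sustained chaos regime

Consider a regular orbit with $\lambda(0)>0$. The zero set of $\lambda$ is a point or an interval, which we write as $[v_b^-,v_b^+]$. Let $X(t)$ be the last site with $D(n,t)\ge D_{\rm th}$. Theorem 1 gives, for every threshold $D_{\rm th}>0$,

$$v_b^-\le\liminf_{t\to\infty}\frac{X(t)}t\le\limsup_{t\to\infty}\frac{X(t)}t\le v_b^+ .\tag{12}$$

When the zero is unique, the light cone thus has a butterfly speed independent of the threshold, as observed in Ref. [4].

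The formula also controls the far tail. For $z=e^{\nu+i\theta}$ with $\nu\ge0$,

$$\sqrt{-E}=\pm2\sqrt\kappa\,\sinh\tfrac12(\nu+i\theta).\tag{13}$$

So $h\le2\sqrt\kappa\sinh(g/2)$, with equality on $(-\infty,0]$, where every contour starts. Using the ellipses $g=\nu$ for the upper bound, we obtain

$$\Big|M(v)-\min_{\nu\ge0}\big[2\sqrt\kappa\sinh(\nu/2)-v\nu\big]\Big|\le C_0 .\tag{14}$$

Hence $\lambda(v)=-2v\ln v+O(v)$ at large $v$. A polynomial fit can describe only a bounded range of velocities.

### B. Non-chaotic regime

If $\lambda(0)<0$, Theorem 1 with $v=0$ shows that the OTOC decays uniformly in space at exactly this rate. For a background of period $P$,

$$L(E)=P^{-1}\big|\operatorname{Re}\operatorname{arccosh}\tfrac12\operatorname{tr}\mathcal T(E)\big|,$$

where $\mathcal T$ is the monodromy matrix of Eq. (5). Constant $V$ gives the harmonic chain of Ref. [4].

For any background, Eqs. (7) and (9) imply

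$$M(v)\ge0\quad\text{for}\quad v\le c_1:=\inf_{\eta>0}\frac{\operatorname{Re}\sqrt{E_0-2\kappa-i\eta}}{\operatorname{arcsinh}(\eta/2\kappa)} .\tag{15}$$

The constant $c_1$ is positive, because the ratio has a positive limit as $\eta\to0$ and diverges as $\eta\to\infty$.

If $L=0$ on $I$, the harmonic plateau $\lambda(v)=-\gamma/2$ therefore survives exactly on $[0,c_1]$. If $L>0$ somewhere on $I$, then $\lambda(0)>-\gamma/2$.

### C. Transient chaos regime

We model a long transient by a family of orbits with lifetime $T\to\infty$. Each follows a chaotic set with statistics $\mu_1$ until time $T$, and a periodic attractor with statistics $\mu_2$ afterwards. Precisely, the run ending at time $sT$ is assumed to have statistics $\mu_1$ for $s\le1$, and $[\mu_1+(s-1)\mu_2]/s$ for $s>1$.

Since $L$ is affine in $\mu$, Theorem 1 gives

$$\begin{aligned}\Phi(x,s)&:=\lim_{T\to\infty}\frac1T\ln\max_{n\ge xT}D(n,sT)\\&=-\frac{\gamma s}2+\inf_\Gamma\max_\Gamma\big[\min(s,1)L_1+(s-1)_+L_2-xg\big].\end{aligned}\tag{16}$$

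The outer edge of the bright region of the heat map is where $\Phi$ changes sign. For $s\le1$ this edge is a light cone. The governing exponent then changes at $s=1$ for all sites together, because they share one background.

If $\lambda_1(0)>0>\lambda_2(0)$, the bright region closes at the unique $s>1$ satisfying

$$\max_I\,[L_1+(s-1)L_2]=\gamma s/2 .\tag{17}$$

This value is at most $1+\lambda_1(0)/|\lambda_2(0)|$. Equation (16) describes the outer edge only, and does not exclude dark regions inside it.

## IV. Variation of the VDLE and butterfly speed with $\kappa$ and $f$

### Variation with respect to $\kappa$

The background does not depend on $\kappa$. The coupling-induced transition of Ref. [4] is therefore a transverse instability of the uniform orbit, in the sense of Ref. [13]. Indeed $\lambda(0)=\max_{[0,4\kappa]}L-\gamma/2$ is nondecreasing in $\kappa$, and it becomes positive beyond

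$$\kappa^*=\tfrac14\inf\{E\ge0:L(E)>\gamma/2\}.$$

By Eq. (7), $L(E)\to0$ as $E\to+\infty$. So if $\kappa^*<\infty$, then $\lambda(0)$ is exactly constant for large $\kappa$. This accounts for a plateau such as the one seen in Ref. [4].

**Corollary 3.** *Fix a regular orbit with $\kappa^*<\infty$. There are constants $c,C>0$ such that, for all large $\kappa$,*

$$c\sqrt\kappa\le v_b^-\le v_b^+\le\sqrt\kappa+C\kappa^{1/6}.$$

*Proof.* For the upper bound, take $\nu=\kappa^{-1/6}\le1$ and $v=\sqrt\kappa+C\kappa^{1/6}$ in Eq. (14). Since $2\sinh(\nu/2)\le\nu+\nu^3/12$, we get $M(v)\le C_0+\frac1{12}-C$. This is negative for large $C$.

For the lower bound, fix $x\ge0$ with $L(x)>\gamma/2$, and let $4\kappa\ge x$. On the half-line $E=x+i\eta$ we have $|E|=x+2h^2$. Equation (13) then gives

$$\sqrt\kappa\,g\le|E|^{1/2}\le\sqrt x+\sqrt2\,(L+C_0).$$

By Eq. (9) and the vertical monotonicity of $L$,

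$$M(c\sqrt\kappa)\ge(1-\sqrt2c)L(x)-c(\sqrt x+\sqrt2C_0)$$

for $c<1/\sqrt2$. The right side exceeds $\gamma/2$ when $c$ is small. ∎

### Variation with respect to $f$ at resonance

Profiles with envelope $e^{-\nu n}$ grow at the maximal rate $\max_{g=\nu}L-\gamma/2$. The Legendre prescription [5–7] is therefore

$$\lambda_{\rm Leg}(v)=\inf_{\nu\ge0}\Big[\max_{g=\nu}L-v\nu\Big]-\frac\gamma2 .\tag{18}$$

This is Eq. (8) with the contours restricted to confocal ellipses. It is concave and satisfies $\lambda_{\rm Leg}\ge\lambda$. The restriction can change the answer drastically.

**Theorem 4.** *Fix $\kappa>0$, and set*

$$\Omega=2\sqrt{2+4\kappa},\qquad \gamma=\frac{3f}{\Omega(\Omega^2-2)} .$$

*For small $f>0$, Eq. (2) has an attracting periodic orbit near $y=1$. There are constants $C,c_1>0$, independent of $f$, such that on this orbit*

$$\lambda(0)\ge\frac\gamma2-O(f^2)>0,\qquad \lambda(v)=-\frac\gamma2\quad\text{for }\ C\sqrt f\le v\le c_1 .$$

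*Thus $\lambda$ is not concave and $v_b^+\le C\sqrt f$, whereas $\lambda_{\rm Leg}(c_1/3)>0$.*

The Legendre transform overestimates the butterfly speed here by a factor of order at least $f^{-1/2}$. In this chain the amplified waves are slow and the fast waves are not amplified. The proof is in Appendix D.

## V. Conclusions and outlook

We have reduced the exponential rates of the OTOC in the nonlinear Duffing chain to the function $L$ of one oscillator, through the minimax formula (8).

**Table I.** Exact description of the three regimes.

| | Sustained chaos | Non-chaotic regime | Transient chaos |
|---|---|---|---|
| Criterion | $\max_IL>\gamma/2$ | $\max_IL<\gamma/2$ | $\max_IL_1>\gamma/2>\max_IL_2$ |
| Rate | Eq. (8) | Eq. (8) | Eq. (16) |
| Heat map | Light cone, Eq. (12) | Uniform decay | Cone that closes, Eq. (17) |

For a chaotic background, $L$ is defined by a time average and generally has no closed form. We have not evaluated it at the parameters of Ref. [4], nor proved which attractors occur there. The exceptional case of Theorem 2 is left undecided.

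The proofs use the uniform initial state and the infinitesimal perturbation of Ref. [4]. Spatially disordered backgrounds and finite perturbations remain open. In particular, Theorem 4 says nothing against the Legendre transform in spatially disordered chaos.

## Appendix A: The complex exponent and the contours

Write $\mathbb H$ for the open upper half plane, $E=x+i\eta$, and $F=L-vg$. We identify $E\in\mathbb H$ with its preimage $z$ satisfying $|z|>1$. This identification extends continuously to the real axis.

We use three facts from potential theory [16] and one from plane topology.

- **(P1)** If subharmonic functions are locally uniformly bounded above, the upper semicontinuous regularization of their upper limit is subharmonic.
- **(P2)** The value of a subharmonic function at a point equals its upper limit along any arc ending there.
- **(P3)** Let a holomorphic function be bounded by $B_1$ on a domain, and by $B_0\le B_1$ on part of the boundary. It is then bounded by $B_0^\vartheta B_1^{1-\vartheta}$ wherever that part has harmonic measure at least $\vartheta$.
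- **(P4)** A closed subset of a topological rectangle contains a continuum joining bottom to top exactly when no path in its complement joins the other two sides.

Since $V$ is bounded, Eq. (5) gives, locally uniformly in $E$,

$$|\dot\phi(t)|\le C\max_{t-1\le s\le t}|\phi(s)|\qquad(t\ge1).\tag{A1}$$

**Proof of Lemma 1.** The argument is of a standard type [14,15].

The function $\phi(t,\cdot)$ is real and entire, of order at most $1/2$. Its zeros are eigenvalues of a self-adjoint problem on $[0,t]$, and they lie in $[E_0,\infty)$. By Hadamard's factorization, $|\phi(t,x+i\eta)|$ is nondecreasing in $|\eta|$.

Variation of constants about the potential $c$, followed by Gronwall's inequality, bounds its growth rate by the right side of Eq. (7). Gronwall's inequality also bounds $t^{-1}\ln|\phi|$ above, locally uniformly in $E$, for $t\ge1$.

Now let $E<E_0$ be real. The function $p=\dot\phi/\phi$ solves $\dot p=V-E-p^2$. Nonnegative solutions of this equation stay bounded, and after unit time they exceed a positive constant. Two such solutions satisfy

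$$\frac{d}{dt}(p_1-p_2)=-(p_1+p_2)(p_1-p_2),$$

so they approach each other exponentially fast.

Hence $p(t)$ is within $Ce^{-c'T}$ of the solution started from zero at time $t-T$. The latter is a continuous function $p_T$ of $(y,\dot y,e^{i\Omega t})$ at time $t-T$. It follows that

$$t_k^{-1}\ln\phi(t_k,E)=t_k^{-1}\int_0^{t_k}p\,dt\ \longrightarrow\ \lim_{T\to\infty}\int p_T\,d\mu .$$

This limit is affine in $\mu$. By comparison with the constant potential $E_0$, it is at least $\sqrt{E_0-E}$. Vitali's theorem, applied to $\phi^{1/t_k}$, extends the convergence to $\mathbb C\setminus[E_0,\infty)$. The identity theorem extends the affine dependence.

For nonreal $E$, the quantity

$$|\operatorname{Im}(\bar\phi\dot\phi)(t)|=|\eta|\int_0^t|\phi|^2\,ds$$

stays away from zero as $t\to\infty$. The limit $L$ is unchanged if $t_k$ is shifted by at most one, so Eq. (A1) gives $L\ge0$.

Thus $L$ is a nonnegative harmonic function of $\sqrt{E_0-E}$ in the right half plane. The linear term in its Herglotz representation has coefficient at least one. This proves the lower bound in Eq. (7).

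Finally, on $\overline{\mathbb H}$ the function $L$ is the decreasing limit of the continuous functions $L(\cdot+i\eta)$ as $\eta\downarrow0$. It is therefore upper semicontinuous. ∎

The monotonicity of $|\phi|$ and Dini's argument also give

$$\limsup_k\ \max_{Q}\big[t_k^{-1}\ln|\phi(t_k,\cdot)|-\psi\big]\le\max_Q\,(L-\psi)\tag{A2}$$

for every compact set $Q$ and continuous function $\psi$. The set $Q$ may contain real points.

**Lemma 2.**

*(a) For each $a>M(v)$ there is a rectifiable Jordan curve $\mathcal C_a$ in $|z|>1$, surrounding the unit disc, on which $F<a$.*

*(b) There is $\rho>4\kappa$ such that $\partial_\eta F>0$ for $E\in\mathbb H$ with $|E|\ge\rho$. One $\rho$ serves for any bounded set of velocities.*

*(c) The set $\{E\in\overline{\mathbb H}:|E|\le\rho,\ F\ge M(v)\}$ contains a continuum $K$ joining $I$ to the semicircle $|E|=\rho$.*

*(d) $M$ is locally Lipschitz.*

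*Proof.* (a) The set $\{F<a\}$ is relatively open in $\overline{\mathbb H}$ and contains a contour. We may take this contour to be simple and polygonal, touching the real axis only at its ends, both outside $I$. Map it to the $z$ plane and adjoin its mirror image.

(b) The function $\partial_\eta L$ is nonnegative and harmonic in $\mathbb H$, and $L=O(|E|^{1/2})$. Hence

$$\partial_\eta L=\eta\int\frac{d\sigma(s)}{|E-s|^2}$$

for a positive measure $\sigma$. This measure has infinite mass, since otherwise $L(i\eta)=O(\ln\eta)$, contrary to Eq. (7).

The same formula holds for $\partial_\eta g$, with the arcsine probability measure on $I$. Choose a compact interval whose $\sigma$-mass exceeds $v$. For large $|E|$, its contribution alone exceeds $v\,\partial_\eta g$.

(c) The half-disc is a topological rectangle with sides $[-\rho,0]$, $I$, $[4\kappa,\rho]$ and the semicircle. No contour lies in $\{F<M(v)\}$, because $F$ attains its maximum on compact sets. Now apply (P4).

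(d) Attach a vertical half-line to $K$ at a point of the semicircle. The resulting set meets every contour. By (b), for $v'$ near $v$ it satisfies

$$L-v'g\ge M(v)-|v'-v|\max_{|E|\le\rho}g .$$

The right side is therefore a lower bound for $M(v')$. Exchange $v$ and $v'$ to conclude. ∎

Cauchy's formula on $\mathcal C_a$, together with Eq. (A2), now gives for large $k$

$$|w_n(t_k)|\le e^{at_k}\beta^{-(n-vt_k)}\quad(n\ge vt_k),\qquad \beta=\min_{\mathcal C_a}|z|>1 .\tag{A3}$$

This proves the upper bound in Theorem 1. It also proves the upper bound in Theorem 2, since a bounded shift of $n$ costs only a constant factor.

## Appendix B: Lower bound in Theorem 1

Suppose that, along a subsequence,

$$\max_{n\ge vt_k}|w_n(t_k)|\le e^{ct_k}\qquad\text{with }c<M(v).$$

We derive a contradiction.

**Step 1: Adding real zeros.** This step moves the decisive point away from the real axis. Take $\rho$ from Lemma 2, valid for velocities up to $v+1$. Choose $0<\epsilon<1$ with $M(v+\epsilon)>c$. Multiply $\phi(t_k,E)$ by the Chebyshev polynomial $T_{d_k}(E/\rho)$, where $d_k=\lfloor\epsilon t_k\rfloor$.

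This factor has modulus at most one on $I$. As a Laurent polynomial in $z$, it therefore has coefficients bounded by one, supported in $[-d_k,d_k]$. So the coefficients of the product with index $n\ge(v+\epsilon)t_k$ are at most $(2d_k+1)e^{ct_k}$.

The product still has only real zeros. Its exponent is $L+\epsilon g_\rho$, where $g_\rho\ge0$ is the Green function of $[-\rho,\rho]$. For the rest of this appendix, put

$$F=L+\epsilon g_\rho-(v+\epsilon)g,\qquad M=\inf_\Gamma\max_\Gamma F\ \ge M(v+\epsilon)>c .$$

Equation (A2) and Lemma 2(a–c) hold for the product, with the same proofs and the same $\rho$. In addition, for $E\in\mathbb H$,

$$\partial_\eta g_\rho\ge\frac1{2\rho}\quad(|E|\le\rho),\qquad \partial_\eta g\le\frac{\eta}{\operatorname{dist}(E,I)^2}.\tag{B1}$$

The first inequality holds because the arcsine density is at least $1/(\pi\rho)$, and $[-\rho,\rho]$ subtends an angle of at least $\pi/2$ at $E$.

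**Step 2: Splitting the Laurent series.** Let $\Psi_k(z)$ be the product multiplied by $z^{-\lceil(v+\epsilon)t_k\rceil}$. Then $t_k^{-1}\ln|\Psi_k|\to F$ locally uniformly on $\mathbb H$. Write $\Psi_k=\Psi_k^++\Psi_k^-$, where $\Psi_k^+$ contains the nonnegative powers of $z$.

For $a>M$, Cauchy's formula on $\mathcal C_a$ bounds $\Psi_k^+$ inside the curve, and $\Psi_k^-$ outside it, by $e^{t_k(a+o(1))}$. Let $A$ be the regularized upper limit of $t_k^{-1}\ln|\Psi_k^+|$. It is subharmonic by (P1). Using (P2) on the curves, we have:

- $A\le c$ on the closed unit disc, by the assumed bound on the coefficients;
- $A\le a$ inside and on $\mathcal C_a$;
- at points of $\mathbb H$ outside $\mathcal C_a$, $A\le\max(F,a)$, with $A=F$ wherever $F>a$.

Letting $a\downarrow M$ gives $A\le\max(F,M)$ on $\mathbb H$.

Put $Z=\{E\in\mathbb H:A(E)>M\}$. We claim that $Z$ is a union of components of $\{E\in\mathbb H:F>M\}$.

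To see this, take a path in that set starting at $E\in Z$. Choose $a>M$ smaller than $A(E)$ and smaller than the minimum of $F$ on the path. The path starts outside $\mathcal C_a$ and cannot cross it. So $A=F>M$ along the whole path, which proves the claim.

By upper semicontinuity, $A\ge M$ on $\overline Z$. Also $A<M$ on a small rectangle

$$B=[-\delta,4\kappa+\delta]\times[0,\delta]\subset\{|E|<\rho\}.$$

Hence $B$ is disjoint from $\overline Z$. Let $G$ be the component of $\mathbb H\setminus\overline Z$ containing $B\cap\mathbb H$. On $G$ we have $A\le M$, so the maximum principle gives

$$A<M\quad\text{on }G.\tag{B2}$$

**Step 3: Locating a critical point.** By Eq. (B1) and Lemma 2(b), there is $0<\eta_0<\delta$ such that $\partial_\eta F>0$ whenever $0<\eta\le\eta_0$ and $\operatorname{dist}(x,I)\ge\delta$.

The continuum $K$ of Lemma 2(c) contains a subcontinuum that joins $B$ to the semicircle and avoids the relative interior of $B$. Raise this subcontinuum by the map

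$$x+i\eta\mapsto x+i\max(\eta,\eta_0),$$

which does not decrease $F$ on it. Then attach a long vertical segment at a point with $|E|\ge\rho$. Since $F\to\infty$ along this segment, its upper end can be taken in $Z$, by Step 2.

We obtain a continuum $K'\subset\mathbb H\cap\{F\ge M\}$ that meets both $G$ and $Z$. By connectedness, there is a point $E_*\in K'\cap\partial G$ that is a limit of points of $K'\cap G$. It lies in $\overline Z$.

Moreover $F(E_*)=M$. Otherwise $E_*$ would lie in a component of $\{F>M\}$ that meets $Z$, and hence in the open set $Z$.

**Step 4: Contradiction.** Near $E_*$, choose a conformal coordinate $\zeta$ in which

$$F-M=\operatorname{Re}\zeta^q,\qquad q\ge1 .$$

Each of the $q$ sectors where $F>M$ is either contained in $Z$ or disjoint from it. At least one is contained in $Z$, because $E_*\in\overline Z$. At least one is not, because the closure of some sector contains points of $K'\cap G$. Hence $q\ge2$. Rotate $\zeta$ so that a sector of this last kind is $|\arg\zeta|<\pi/(2q)$.

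The wider sector $|\arg\zeta|<3\pi/(2q)$ avoids $\overline Z$ and meets $G$, so it lies in $G$. By Eq. (B2), $M-A$ is positive and superharmonic there.

Apply the minimum principle on a small sector $|\arg\zeta|<\pi/q$, on whose outer arc $M-A$ has a positive lower bound. This gives, for some $c'>0$,

$$M-A\ge c'\operatorname{Re}\zeta^{q/2}\qquad(|\arg\zeta|<\pi/q).$$

In all other directions, $A\le M+|\zeta|^q$. The mean of $A$ over the circle $|\zeta|=s$ is therefore at most $M+s^q-c''s^{q/2}$, with $c''>0$. For small $s$ this is less than $M$.

But $A(E_*)\ge M$ and $A$ is subharmonic. This contradiction proves Theorem 1. ∎

## Appendix C: Lower bound in Theorem 2

We return to $F=L-vg$ and $M=M(v)$. Suppose that

$$|w_{\lfloor vt\rfloor}(t)|\le Ce^{m_0t}\qquad\text{with }m_0<M .$$

We show that this forces the exceptional case.

**Step 1: Widening the ray.** The bounded solution $y$ extends to a bounded holomorphic function on a half-strip $\operatorname{Re}t\ge0$, $|\operatorname{Im}t|<b$. Hence $\phi$ and $w_n$ extend holomorphically as well.

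Let $v>0$. By Cauchy's formula on $\mathcal C_a$, Eqs. (A1) and (A2), and Gronwall's inequality in complex time, every $a>M$ satisfies

$$|w_n(t)|\le C_ae^{an/v}\qquad\text{for }|\operatorname{Re}t-n/v|<5/v,\quad|\operatorname{Im}t|<b,$$

for large $n$. On the segment $[n/v,(n+1)/v]$ we have the better bound with exponent $m_0$.

Apply (P3) to the rectangle slit along this segment. On a smaller rectangle we obtain the exponent $m=\vartheta m_0+(1-\vartheta)a$, where $\vartheta>0$ is independent of $n$ and $a$. Choose $a$ so close to $M$ that $m<M$. Cauchy's estimate for the derivative then gives

$$|w_n(t)|+|\dot w_n(t)|\le Ce^{mt}\qquad(|n-vt|\le3).\tag{C1}$$

For $v=0$, the same argument on rectangles centred at integer times bounds every derivative of $w_0$. The symmetry $w_{-n}=w_n$ and the lattice equation then give Eq. (C1).

**Step 2: Cutting along the ray.** Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define

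$$R(t,z)=\sum_n\chi(n-vt)\,w_n(t)z^n,\qquad \ell=\ln|z| .$$

Then $R(0)=\dot R(0)=0$ and $\ddot R=(V-E)R+S$. The source $S$ involves only the sites in Eq. (C1). So $|S|\le Ce^{t(m+v\ell)}$, locally uniformly in $z\ne0$.

For nonreal $E(z)$, put $r_t=R/\phi$. Then

$$\phi^2\dot r_t=\phi\dot R-\dot\phi R=\int_0^t\phi S\,ds,\tag{C2}$$

and consequently

$$|\dot r_t|\le e^{o(t)}\max\big(e^{-2tL},\,e^{-t(L-v\ell-m)}\big).\tag{C3}$$

Thus $r_t$ converges to a holomorphic function $r$ on the open set

$$\mathcal U=\{z:\ E(z)\notin\mathbb R,\ L-v\ell>m\}.$$

There is a constant $C_1$ with $\sum_n|w_n(t)|\le Ce^{C_1t}$. It follows that, on $\mathcal U$,

$$r=0\ \text{ if }|z|<1\text{ and }L>C_1,\qquad r=1\ \text{ if }|z|>1\text{ and }F>C_1 .$$

Inside the unit disc, $L-v\ell=L+vg$ is nondecreasing in $|\operatorname{Im}E|$, and $L$ tends to infinity vertically. Every component of $\mathcal U$ in the disc therefore reaches the region $L>C_1$. By the identity theorem, $r=0$ on all of them.

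Outside the disc, take the continuum $K$ of Lemma 2(c) and a point $x_0\in K\cap I$. Since $L$ is vertically nondecreasing and $g$ is uniformly continuous, $K+i\eta\subset\{F>m\}$ for small $\eta>0$. By Lemma 2(b), this set is connected within $\{F>m\}\cap\mathbb H$ to the region $F>C_1$. Hence $r=1$ at the exterior preimage of $x_0+i\eta$, for all small $\eta>0$.

**Step 3: Crossing the unit circle.** Let $U$ be the regularized upper limit of $j^{-1}\ln(|R(j,z)|+|\dot R(j,z)|)$ over integers $j$. It is subharmonic on $z\ne0$. Where $r=1$ we have $U\ge L$. Where $r=0$, Eqs. (A1) and (C3) give

$$U\le\max(-L,\ m+v\ell).\tag{C4}$$

Suppose that $x\in I$ satisfies $L(x)>m$, and that $r=1$ at the exterior preimage $z(\eta)$ of $x+i\eta$ for all small $\eta$. The arcs $z(\eta)$ and $1/\overline{z(\eta)}$ approach the same point $z_0$ of the unit circle, from opposite sides. Upper semicontinuity along the first arc, and (P2) along the second, give

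$$L(x)\le U(z_0)\le\max(-L(x),\,m).\tag{C5}$$

Hence $L(x)=0$.

Apply this at $x_0$, where $L(x_0)\ge M>m$. We get $M\le0$, and so $m<0$.

Since $L\ge0$, the connected set $\{E\in\mathbb H:vg<|m|\}$ now lies in $\{F>m\}$, and $r=1$ on it. So Eq. (C5) applies at every $x\in I$, and $L=0$ on $I$.

If $M<0$, choose $a\in(M,0)$ in Eq. (A3). It shows that $R$ decays just outside the unit circle, which contradicts $r=1$. Thus $M=0$.

**Step 4: The remaining case.** By upper semicontinuity, $L+v|\ell|<|m|$ on a thin annulus around the unit circle. By Eq. (A2), the integral

$$W(z)=\int_0^\infty\phi S\,dt$$

defines a holomorphic function on this whole annulus.

On the inner half of the annulus, Eq. (C4) gives $U\le-L<0$ at nonreal points. By (P2) and the maximum principle, $U<0$ at its real points too.

Suppose that $I$ is not a component of $\{L=0\}$. Then the inner half contains a real point $z_1$ with $L(E(z_1))=0$. By upper semicontinuity, $U+L<0$ near $z_1$. Equation (C2) shows that $W$ vanishes near $z_1$, and hence everywhere on the annulus.

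We may therefore replace $\int_0^t\phi S$ by $-\int_t^\infty\phi S$ in Eq. (C2). On the annulus, this removes the term $e^{-2tL}$ from Eq. (C3) and the term $-L$ from Eq. (C4). Equation (C5) becomes $0\le m$, which is false.

So $M=0$ and $I$ is a component of $\{L=0\}$. This proves Theorem 2. ∎

## Appendix D: Proof of Theorem 4

Constants in this appendix depend only on $\kappa$.

Since $\Omega^2>8$, the operator $\partial_t^2+2$ is invertible on functions of period $P=2\pi/\Omega$. The implicit function theorem gives a periodic solution with

$$y=1-a\cos\Omega t+O(f^2),\qquad V=-2+6a\cos\Omega t+O(f^2),\qquad a=\frac f{\Omega^2-2}.$$

**Growth rate.** The point $E=4\kappa$ is the principal parametric resonance, since $2+E=(\Omega/2)^2$. Write $\phi=\alpha_1\cos(\Omega t/2)+\alpha_2\sin(\Omega t/2)$. First-order averaging [17] gives

$$\dot\alpha_1=\frac{3a}\Omega\,\alpha_2,\qquad\dot\alpha_2=\frac{3a}\Omega\,\alpha_1,$$

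with an error $O(f^2)$ in the monodromy matrix. As $3a/\Omega=\gamma$, we obtain $L(4\kappa)=\gamma+O(f^2)$. Hence $\lambda(0)\ge\gamma/2-O(f^2)$.

**Stability bands.** We have $\sup|V+2|\le C_2f$. The band edges of Hill's equation are its periodic and antiperiodic eigenvalues [18]. By the min–max principle, they lie within $C_2f$ of the values $-2+(j\Omega/2)^2$, for $j=0,1,2,\dots$. For small $f$, therefore,

$$L(x)=0\qquad\text{for }0\le x\le4\kappa+1,\quad|x-4\kappa|>C_2f .$$

In particular $L(0)=0$. The Floquet exponents of the single oscillator thus have real part $-\gamma/2$, and the orbit is attracting.

**A contour around the resonance.** Put $d=4C_2f$. On the half-annulus $d/2<|E-4\kappa|<2d$ in $\mathbb H$, the function $L$ is harmonic and vanishes on the real part of the boundary. Equation (7) with $c=-2$ bounds it there by $Cd$.

Odd reflection and the interior gradient estimate then give $L\le C\operatorname{Im}E$ on the semicircle $E=4\kappa+de^{i\theta}$, $0\le\theta\le\pi$. On this semicircle $\operatorname{Im}E\le2d\cos(\theta/2)$, while Eq. (6) gives

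$$\cosh g\ge1+\frac{d\cos^2(\theta/2)}{2\kappa}.$$

Hence $L\le C\sqrt f\,g$ on the semicircle, for a suitable $C$.

Take the contour formed by $[0,4\kappa-d]$ followed by this semicircle. It shows that $M(v)\le0$ for $v\ge C\sqrt f$. On the other hand $V\ge-3$ for small $f$, so Eq. (15) with $E_0=-3$ gives $M(v)\ge0$ for $v\le c_1$.

Thus $\lambda=-\gamma/2$ on $[C\sqrt f,c_1]$. Since $\lambda(0)>0$, the function $\lambda$ is not concave, and $v_b^+\le C\sqrt f$. Theorem 2 has no exception here, because $L(4\kappa)>0$.

Finally, $\lambda_{\rm Leg}$ is concave and dominates $\lambda$. Therefore

$$\lambda_{\rm Leg}(c_1/3)\ge\tfrac23\lambda(0)+\tfrac13\lambda(c_1)\ge\frac\gamma6-O(f^2)>0 .\qquad∎$$

## References

[1] R. J. Deissler and K. Kaneko, Phys. Lett. A **119**, 397 (1987).

[2] A. Das et al., Phys. Rev. Lett. **121**, 024101 (2018).

[3] V. Khemani, D. A. Huse and A. Nahum, Phys. Rev. B **98**, 144304 (2018).

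[4] A. K. Chatterjee, A. Kundu and M. Kulkarni, arXiv:2002.05629.

[5] A. Politi and A. Torcini, Europhys. Lett. **28**, 545 (1994); S. Lepri, A. Politi and A. Torcini, J. Stat. Phys. **82**, 1429 (1996) and **88**, 31 (1997).

[6] A. Kenfack Jiotsa, A. Politi and A. Torcini, arXiv:1201.4346.

[7] A. Pikovsky, arXiv:2509.11341.

[8] R. J. Briggs, *Electron-Stream Interaction with Plasmas* (MIT Press, 1964); P. Huerre and P. A. Monkewitz, Annu. Rev. Fluid Mech. **22**, 473 (1990).

[9] L. Brevdo and T. J. Bridges, Z. Angew. Math. Phys. **48**, 290 (1997); A. Pretty, C. Davies and C. Thomas, J. Fluid Mech. **928**, A23 (2021).

[10] D. Roy, D. A. Huse and M. Kulkarni, arXiv:2303.08049.

[11] M. Holzer and A. Scheel, arXiv:1311.3685; M. Avery, M. Holzer and A. Scheel, arXiv:2512.07764.

[12] Y. Baryshnikov, S. Melczer and R. Pemantle, arXiv:1905.05250.

[13] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

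[14] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[15] B. Eichinger and M. Lukić, arXiv:2001.00875.

[16] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Secs. 3.4, 3.8 and 4.3.

[17] L. D. Landau and E. M. Lifshitz, *Mechanics*, 3rd ed. (Pergamon, 1976), §27.

[18] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
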